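\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}
\newtheorem{definition}[note]{Definition}
\newtheorem{remark}[note]{Remark}

\newcommand{\CC}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\wh=\widehat
\let\wt=\widetilde

\begin{document}

\title[A short proof of Burnol's completeness theorems]{A short proof of
Burnol's completeness theorems for the zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnol determined the Sonine spaces in which the evaluators at the zeros of
$\zeta$ are complete or minimal, and proved that the functions
$\zeta(s)/(s-\rho)^l$ form a second complete and minimal system. We give a
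short self-contained proof of these theorems, including the description of
the co-Poisson subspace. The completeness of both systems comes from a single
application of Liouville's theorem. The same argument shows that the mixed
systems which Burnol proved to have codimension at most one are complete.
\end{abstract}

\maketitle

\section{The two systems of Burnol and the earlier proofs}

We first recall where the results come from. In 1964 de~Branges \cite{bra}
studied the square-integrable functions which vanish near the origin together
with their Hankel transform. Their completed Mellin transforms form Hilbert
spaces of entire functions, now called Sonine spaces. Burnol \cite{cras,hab}
connected these spaces with the zeta function through the co-Poisson
summation, which goes back to Duffin and Weinberger \cite{dw}. In
\cite[Theorems 3.1--3.3]{two} he settled the completeness and minimality of
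the evaluators at the zeros in all the spaces attached to the cosine
transform. He also proved that, at the critical value of the parameter, the
dual system is complete. It is built from the functions $\zeta(s)/(s-\rho)^l$.

The proof in \cite{two} has three separate parts. The evaluators are handled
by Krein's theorem on functions of bounded type. The functions
$\zeta(s)/(s-\rho)^l$ are handled by a series of residues. This requires a
growth estimate for Sonine functions in vertical strips, a density theorem for
the rapidly decreasing ones, a lower bound for $|\zeta|$ on suitable
horizontal segments, and a proof of convergence in norm. The description of
the co-Poisson subspace is referred to \cite{hab}. Later Burnol \cite{sys}
avoided Krein's theorem at the critical value by further use of smoothing and
contour integrals. There he also proved that the systems obtained by mixing
the two families have codimension at most one, and asked whether codimension
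one occurs (see also \cite[\S1.3]{bbb}).

Here the two families are treated together. If $F$ is orthogonal to a mixed
system, then the scalar product
\[
 \Phi(w)=\Big\langle \frac{F(s)-\zeta(s)F(w)/\zeta(w)}{s-w},\,F(s)\Big\rangle
\]
is an entire function of $w$, and Liouville's theorem forces it to vanish. On
the other hand $w\Phi(w)$ tends to $-\|F\|^2$ along a sequence of real points.
So $F=0$. Nothing has to be approximated, and no series over the zeros is
summed.

Several ideas are borrowed. Division by $\zeta$ and the use of Hardy spaces
are Burnol's; Lemma~\ref{member} is a variant of
\cite[Propositions 4.1, 4.2]{two}. The analytic continuation imitates
Riemann's theta function proof of the functional equation. Lemma~\ref{pl} is
the argument familiar from Hamburger's theorem \cite[\S2.13]{tit}. Applying
Liouville's theorem to a coefficient of a resolvent, which is how one should
think of $\Phi$, is the method of Keldysh \cite{kel}; Laugesen \cite{lau}
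recently used it for a different system attached to the zeta zeros. Dividing a
Cauchy transform by the generating function is a basic device in the work of
Baranov, Belov and Borichev \cite{bb,bbb} on biorthogonal and mixed systems,
which continues that of Young \cite{young}. Finally, the pairing of $F(s)$
with $F(s)/s$ appears in \cite{sys}.

\begin{note}
We write $s=\sigma+i\tau$ and $\gamma(s)=\pi^{-s/2}\Gamma(s/2)$. On
$K=L^2(0,\infty;dt)$ we use the cosine transform
$\wt f(u)=2\int_0^\infty f(t)\cos(2\pi tu)\,dt$ and the Mellin transform
$\wh f(s)=\int_0^\infty f(t)t^{-s}\,dt$. The first is a unitary involution.
The second maps $K$ isometrically onto $L^2$ of the critical line, with
$\langle F,G\rangle=\frac1{2\pi}\int_{\sigma=1/2}F\overline G\,|ds|$. They are
linked, almost everywhere on that line, by the classical relation
\begin{equation}\label{eq:cos}
 \gamma(s)\,\wh{\wt f}(s)=\gamma(1-s)\,\wh f(1-s).
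\end{equation}
The function $\xi(s)=s(s-1)\gamma(s)\zeta(s)$ is entire of order one, with
$\xi(s)=\xi(1-s)$ and $\xi(1)=1$. Its zeros are the non-trivial zeros $\rho$
of $\zeta$, and $m_\rho$ denotes their multiplicity. Recall that $1/\zeta$ is
bounded for $\sigma\ge2$, that $\zeta(s)=O(|s|)$ for $\sigma\ge\frac12$,
$|s-1|\ge1$, and that \cite[\S\S7.2--7.3]{tit}
\begin{equation}\label{eq:mean}
 \int_{-T}^T|\zeta(\tfrac12+i\tau)|^2\,d\tau\ll T\log T\qquad(T\ge2).
\end{equation}
In particular $\zeta(s)/s$ is square-integrable on the critical line.
Remark~\ref{rem:mean} contains a short proof of \eqref{eq:mean}.
\end{note}

\begin{note}
We quote the following textbook theorems.

\emph{Paley--Wiener} \cite[Theorems 19.2, 19.3]{rud}. A function holomorphic
for $\sigma\ge\frac12$, with uniformly bounded $L^2$ norms on vertical lines,
is the Mellin transform of an element of $L^2(1,\infty)$. An entire function
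which is $O(e^{T|z|})$ and square-integrable on the real axis is the Fourier
transform of an element of $L^2(-T,T)$.

\emph{Hadamard, Phragm\'en--Lindel\"of} \cite[Lectures 2, 6]{lev}. An entire
quotient of two entire functions of finite order has finite order. A function
of finite order in a closed strip which is bounded on the edges is bounded.

\emph{Hilbert} \cite[Theorem 316]{hlp}. For $\phi\in K$,
$\int_0^\infty\!\int_0^\infty\frac{|\phi(x)\phi(y)|}{x+y}\,dx\,dy
\le\pi\|\phi\|^2$.
\end{note}

\section{Sonine spaces, evaluators and co-Poisson sums}

Let $a>0$ and $A=1/a$. The extended Sonine space $L_a$ is the closed subspace
of those $f\in K$ for which $f$ and $\wt f$ are constant on $(0,a)$. We call
the two constants $c$ and $\wt c$. The Sonine space $K_a\subset L_a$ is
defined by $c=\wt c=0$. We write $\wh{L_a}$ for the space of Mellin transforms
of $L_a$.

If $f\in K$ equals $c$ on $(0,a)$, we extend $\wh f$ to $\sigma>\frac12$ by
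\begin{equation}\label{eq:half}
 \wh f(s)=\frac{c\,a^{1-s}}{1-s}+\int_a^\infty f(t)t^{-s}\,dt .
\end{equation}
This is $\int_0^\infty f(t)t^{-s}\,dt$ for $\frac12<\sigma<1$, and
$\int_0^\infty(f(t)-c)t^{-s}\,dt$ for $\sigma>1$. By Plancherel's theorem it
converges in $L^2$ to the Mellin transform as $\sigma\to\frac12$. So if
\eqref{eq:half} continues analytically across the critical line, its values
there are those of the Mellin transform.

The next statement is due to de~Branges and Burnol \cite{bra,hab}. We prove it
in Section~\ref{sec:quot}.

\begin{proposition}\label{cont}
For $f\in L_a$ put $M(f)=\gamma\wh f$. Then $\xi_f(s)=s(s-1)M(f)(s)$ extends
to an entire function of finite order, and
\[
 \xi_f(1-s)=\xi_{\wt f}(s),\qquad \xi_f(1)=-c,\qquad \xi_f(0)=-\wt c .
\]
The linear forms $f\mapsto M(f)^{(k)}(w)$, $w\ne0,1$, and
$f\mapsto\xi_f(w)$, $w\in\CC$, are continuous on $L_a$.
\end{proposition}

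\begin{definition}
Let $0\le k<m_\rho$. The \emph{evaluators} $Y^a_{\rho,k}\in L_a$ and
$Z^a_{\rho,k}\in K_a$ are the vectors which represent
$f\mapsto M(f)^{(k)}(\rho)$ on these two spaces for the bilinear form
$[f,g]=\int_0^\infty fg\,dt$. The closed span of the $Y^a_{\rho,k}$ is denoted
by $Y_a$.
\end{definition}

Since $\overline{Y^a_{\rho,k}}=Y^a_{\bar\rho,k}$, the bilinear and the
Hermitian forms give the same perpendicular complement to $Y_a$.

\begin{definition}
Let $a<1$. The \emph{co-Poisson sum} of $g\in L^1(a,A)$, extended by zero, is
$\sum_{n\ge1}g(t/n)/n-\wh g(1)$. The square-integrable functions of this form
make up the \emph{co-Poisson subspace} $P_a$.
\end{definition}

\section{Statements on completeness and minimality}

A system of vectors is \emph{complete} if only the zero vector is
perpendicular to it. It is \emph{minimal} if none of its members lies in the
closed span of the others, or equivalently if it has a biorthogonal system.
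The first three theorems are Theorems 3.1, 3.2 and 3.3 of \cite{two}.

\begin{theorem}\label{thmY}
Consider the system $(Y^a_{\rho,k})$ in $L_a$. For $a<1$ it is minimal and not
complete, and the perpendicular complement of $Y_a$ is $P_a$. For $a=1$ it is
minimal and complete. For $a>1$ it is complete even after finitely many
vectors are removed, and so it is not minimal.
\end{theorem}

\begin{theorem}\label{thmZ}
Consider the system $(Z^a_{\rho,k})$ in $K_a$. For $a<1$ it is minimal and not
complete. For $a=1$ it is not minimal, but it becomes minimal and complete on
removing any pair $Z^1_{\rho_1,m_{\rho_1}-1}$, $Z^1_{\rho_2,m_{\rho_2}-1}$
with $\rho_1\ne\rho_2$, or any pair $Z^1_{\rho,m_\rho-1}$,
$Z^1_{\rho,m_\rho-2}$ with $m_\rho\ge2$. For $a>1$ it is complete even after
finitely many vectors are removed.
\end{theorem}

\begin{theorem}\label{thmX}
The functions $\zeta(s)/(s-\rho)^l$, $1\le l\le m_\rho$, lie in $\wh{L_1}$ and
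form a minimal and complete system there. For each $\rho$, the dual vectors
are triangular linear combinations of the $Y^1_{\rho,k}$, $0\le k<m_\rho$.
\end{theorem}

The completeness of the two systems at $a=1$ is contained in the following
theorem, as the cases $k_\rho=0$ and $k_\rho=m_\rho$.

\begin{theorem}\label{mixed}
Choose for each $\rho$ an integer $k_\rho$ with $0\le k_\rho\le m_\rho$.
Suppose that, for every $\rho$, the function $F\in\wh{L_1}$ vanishes at $\rho$
to order at least $m_\rho-k_\rho$ and satisfies
$\langle\zeta(s)/(s-\rho)^l,F\rangle=0$ for $1\le l\le k_\rho$. Then $F=0$.
\end{theorem}

\begin{remark}
Burnol \cite[Theorem 1]{sys} proved that these $F$ form a space of dimension
at most one. Theorem~\ref{mixed} answers his question, and as far as we know
it is new. For general systems of reproducing kernels dimension one does occur
\cite{bbb}.
\end{remark}

\section{Sonine functions and their quotients by zeta}\label{sec:quot}

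\begin{proof}[Proof of Proposition \ref{cont}]
For $x>0$ let $u_f(x)=2\int_0^\infty f(xt)e^{-\pi t^2}\,dt$. The Gaussian is
its own cosine transform, so Parseval's identity gives
$u_f(1/x)=x\,u_{\wt f}(x)$. For $0<x\le1$, the Cauchy--Schwarz inequality and
the bound $|c|\le a^{-1/2}\|f\|$ give
\[
 |u_f(x)-c|=2\,\Big|\int_{a/x}^\infty(f(xt)-c)e^{-\pi t^2}\,dt\Big|
 \ll_a\|f\|\,x^{-1/2}e^{-\pi a^2/(2x^2)}\ll_a\|f\|\,e^{-a^2/x^2}.
\]
For $\frac12<\sigma<1$, Fubini's theorem gives
$M(f)(s)=\int_0^\infty u_f(x)x^{-s}\,dx$. Folding the integral at $x=1$, we
get
\[
 M(f)(s)=\frac c{1-s}+\frac{\wt c}s+\int_0^1\Big((u_f(x)-c)\,x^{-s}
 +(u_{\wt f}(x)-\wt c)\,x^{s-1}\Big)dx .
\]
Both $|x^{-s}|$ and $|x^{s-1}|$ are at most $e^{(|s|+1)/x}$. Hence the last
integral is entire and is $O_a\big(\|f\|\,e^{(|s|+1)^2/(4a^2)}\big)$. All the
assertions can be read from this formula, using Cauchy's inequalities for the
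derivatives.
\end{proof}

We attach to $f\in L_a$ the meromorphic function
\[
 \theta_f=\wh f/\zeta=\xi_f/\xi .
\]
Its poles are among the $\rho$, with order at most $m_\rho$. It is entire
exactly when $f$ is perpendicular to $Y_a$. Proposition~\ref{cont} gives
\begin{equation}\label{eq:K}
 f\in K_a\iff\theta_f(0)=\theta_f(1)=0,
\end{equation}
and also $\theta_f(1-s)=\theta_{\wt f}(s)$. By \eqref{eq:half} and the
Cauchy--Schwarz inequality, $\wh f(s)=O(A^\sigma)$ for $\sigma\ge2$, and the
same holds for $\wt f$. Therefore
\begin{equation}\label{eq:theta}
 \theta_f(s)=O(A^{|\sigma|})\qquad(\sigma\ge2\ \text{ or }\ \sigma\le-1).
\end{equation}
The next lemma is all that we need inside the remaining strip.

\begin{lemma}\label{pl}
Let $\Phi$ be entire, with $\xi\Phi$ of finite order, and let $N\ge0$ be an
integer. If $\Phi(s)=O(|s+2|^N)$ on the lines $\sigma=-1$ and $\sigma=2$, then
the same bound holds between them.
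\end{lemma}

\begin{proof}
By Hadamard's theorem $\Phi$ has finite order. Apply the
Phragm\'en--Lindel\"of theorem to $\Phi(s)/(s+2)^N$.
\end{proof}

\begin{lemma}\label{member}
Let $a\le1$. Let $\theta$ be meromorphic, with $\xi\theta$ entire and
$\theta(s)=O(A^{|\sigma|})$ for large $|s|$. If $\zeta\theta$ is
square-integrable on the critical line, then $\theta=\theta_f$ for some
$f\in L_a$. In particular $\zeta(s)/(s-\rho)^l\in\wh{L_1}$ for
$1\le l\le m_\rho$.
\end{lemma}

\begin{proof}
Write $\zeta\theta=\wh f$ on the critical line, with $f\in K$. The only
possible singularity of $\zeta\theta$ is a simple pole at $1$. Choose $c$ so
that $G(s)=\zeta(s)\theta(s)-c\,a^{1-s}/(1-s)$ is entire. Then
$a^sG(s)=O(|s|)$ for $\sigma\ge\frac12$. For $\epsilon>0$ the first
Paley--Wiener theorem applies to $a^sG(s)/(1+\epsilon s)^2$, so
$G(s)/(1+\epsilon s)^2$ is the Mellin transform of an element of
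$L^2(a,\infty)$. By dominated convergence as $\epsilon\to0$, so is $G$. Thus
$f=c$ on $(0,a)$.

By \eqref{eq:cos} and the functional equation of $\zeta$, the Mellin transform
of $\wt f$ is $\zeta(s)\theta(1-s)$. As $\theta(1-s)$ satisfies the same
hypotheses as $\theta(s)$, the function $\wt f$ is constant on $(0,a)$ too.
\end{proof}

\begin{proposition}\label{cop}
For $a<1$, $P_a=\{f\in L_a:\theta_f\text{ is entire}\}$.
\end{proposition}

\begin{proof}
For $g\in L^1(a,A)$ and $\sigma>1$, termwise integration gives the absolutely
convergent formula
\begin{equation}\label{eq:cop}
 \int_0^\infty\sum_{n\ge1}\frac{g(t/n)}n\;t^{-s}\,dt=\zeta(s)\,\wh g(s).
\end{equation}
Suppose that the co-Poisson sum $f$ of $g$ lies in $K$. It equals $-\wh g(1)$
on $(0,a)$, so \eqref{eq:cop} says that $\wh f=\zeta\wh g$ for $\sigma>1$.
This extends to $\sigma>\frac12$, and so to the critical line. Since $\wh g$
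is entire and $O(A^{|\sigma|})$, Lemma~\ref{member} shows that $f\in L_a$,
with $\theta_f=\wh g$.

Conversely, let $f\in L_a$ with $\theta_f$ entire. By Lemma~\ref{pl} the bound
\eqref{eq:theta} holds in the whole plane. By \eqref{eq:half} and Plancherel's
theorem, $\theta_f$ is square-integrable on $\sigma=2$. The second
Paley--Wiener theorem, applied to $\theta_f(2+iz)$ with $T=\log A$, gives
$\theta_f=\wh g$ for some $g\in L^2(a,A)$. By \eqref{eq:cop}, the functions
$f-c$ and $\sum g(t/n)/n$ have the same Mellin transform on $\sigma=2$, so
they are equal. Finally $c=-\theta_f(1)=-\wh g(1)$.
\end{proof}

\section{Completeness of the mixed systems}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $F=\wh f$ and $\theta=\theta_f$. In this proof $s$ stays on the critical
line, and norms and scalar products are taken with respect to $s$. Put
\[
 N(s,w)=\frac{F(s)\,\xi(w)-\zeta(s)\,\xi_f(w)}{s-w},\qquad
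 \Psi(w)=\langle N(\cdot,w),F\rangle .
\]

\emph{Step 1: $\Psi$ is entire of finite order.} The numerator of $N$ vanishes
at $w=s$, so $N$ is entire in $w$. Let $R>0$. We have $|s-w|\ge|s|/2$ on the
circle $|w|=R$ if $|s|\ge2R$, and on the circle $|w|=3R$ otherwise. The
maximum principle therefore gives
\[
 |N(s,w)|\le2\,\frac{|F(s)|+|\zeta(s)|}{|s|}\,
 \max_{|z|\le3R}\big(|\xi(z)|+|\xi_f(z)|\big)\qquad(|w|\le R).
\]
The right side is square-integrable in $s$. Hence $\Psi$ is entire of finite
order, and its Taylor coefficients may be computed under the integral sign.

\emph{Step 2: $\Phi=\Psi/\xi$ is entire.} At $\rho$, the function $\xi$
vanishes to order $m_\rho$, and $\xi_f$ to order at least $m_\rho-k_\rho$. For
$s\ne\rho$ we have
\[
 \frac1{s-w}=\sum_{l\ge1}\frac{(w-\rho)^{l-1}}{(s-\rho)^l}
\]
near $w=\rho$. So the Taylor coefficients of $N(s,w)$ at $w=\rho$ of order
less than $m_\rho$ are linear combinations of the $\zeta(s)/(s-\rho)^l$ with
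$l\le k_\rho$. These are orthogonal to $F$. Thus $\Psi$ vanishes at $\rho$ to
order at least $m_\rho$.

\emph{Step 3: $\Phi=0$.} For $\Re w\ge2$ or $\Re w\le-1$ we have
\begin{equation}\label{eq:phi}
 \Phi(w)=\Big\langle\frac{F(s)}{s-w},F\Big\rangle
 -\theta(w)\Big\langle\frac{\zeta(s)}{s-w},F\Big\rangle .
\end{equation}
For such $w$, $\theta(w)$ is bounded by \eqref{eq:theta}. Also $|s-w|\ge1$,
whence $1/|s-w|\le(1+|w|)/|s|$. So $\Phi(w)=O(1+|w|)$ in these half-planes,
and by Lemma~\ref{pl} in the whole plane. By Liouville's theorem $\Phi$ is a
polynomial.

From now on $w\ge2$ is real. Splitting the critical line at $|\tau|=2^jw$ and
using \eqref{eq:mean}, we find
\begin{equation}\label{eq:log}
 \Big\|\frac{\zeta(s)}{s-w}\Big\|^2\ll
 \sum_{j\ge0}\frac{2^jw\log(2^jw)}{(2^jw)^2}\ll\frac{\log w}w .
\end{equation}
Hence both terms of \eqref{eq:phi} tend to $0$ as $w\to+\infty$, and $\Phi=0$.

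\emph{Step 4: $F=0$.} Multiply \eqref{eq:phi} by $w$ and let $w\to+\infty$.
The first term tends to $-\|F\|^2$ by dominated convergence. The second is
$O(|\theta(w)|\sqrt{w\log w})$ by \eqref{eq:log}. If $F\ne0$, it follows that
\[
 |F(w)|^2\ge|\theta(w)|^2\gg\frac1{w\log w}\qquad\text{for all large }w,
\]
so that $\int_2^\infty|F(w)|^2\,dw=\infty$. But \eqref{eq:half} reads
\[
 F(w)=\frac c{1-w}+\int_0^\infty\phi(x)e^{-(w-\frac12)x}\,dx,\qquad
 \phi(x)=e^{x/2}f(e^x)\in K .
\]
The squared modulus of the last term, integrated over $w>\frac12$, is at most
$\iint|\phi(x)\phi(y)|(x+y)^{-1}dx\,dy$, which is finite by Hilbert's
inequality. This is a contradiction.
\end{proof}

\begin{corollary}\label{rat}
If $f\in L_1$ and $\theta_f$ has finitely many poles, then $\theta_f$ is the
sum of its principal parts.
\end{corollary}

\begin{proof}
By Lemma~\ref{member}, subtracting the principal parts leaves an entire
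function $\theta_h$ with $h\in L_1$. Theorem~\ref{mixed} with all $k_\rho=0$
gives $h=0$.
\end{proof}

\begin{remark}\label{rem:mean}
The bound \eqref{eq:mean} is elementary. Let $b=1+1/T$, and let $\{t\}$ be the
fractional part of $t$. From the formula
$\zeta(s)/s=-\int_0^\infty\{t\}t^{-s-1}dt$, $0<\sigma<1$, we get
\[
 \Big\|\zeta(s)\,\frac{b^s-1}s\Big\|^2
 =\int_0^\infty\frac{(\{bt\}-\{t\})^2}{t^2}\,dt .
\]
For $t\le T$ the integrand is $T^{-2}$ outside the intervals $[n/b,n)$,
$1\le n\le T+1$, and the $n$-th interval contributes at most $1/(nT)$. The
range $t>T$ contributes at most $1/T$. So the integral is $O(T^{-1}\log T)$,
while $|(b^s-1)/s|\gg1/T$ for $|\tau|\le T$. Such integrals are studied in
detail in \cite{bbls}.
\end{remark}

\section{End of the proofs of \ref{thmY}, \ref{thmZ} and \ref{thmX}}

\begin{proof}[Proof of Theorem \ref{thmX}]
Membership is in Lemma~\ref{member}, and completeness is Theorem~\ref{mixed}
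with $k_\rho=m_\rho$. For $f\in L_1$, let $y_{\rho,l}(f)$ be the coefficient
of $(s-\rho)^{-l}$ in the Laurent expansion of $\theta_f$ at $\rho$. The forms
$y_{\rho,l}$ are visibly biorthogonal to the functions $\zeta(s)/(s-\rho)^l$.
Now $y_{\rho,m_\rho-k}(f)$ is the $k$-th Taylor coefficient at $\rho$ of the
product of $M(f)$ by $(s-\rho)^{m_\rho}/(\gamma(s)\zeta(s))$, and this second
factor is holomorphic and non-zero at $\rho$. So $y_{\rho,m_\rho-k}$ is a
linear combination of the forms $M(f)^{(j)}(\rho)$, $j\le k$, in which the
last coefficient is not zero. In particular it is continuous. This proves
minimality and describes the dual system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmY}]
Inverting these triangular relations, we obtain vectors $v_{\rho,k}\in L_1$
biorthogonal to the forms $M(f)^{(k)}(\rho)$. For $a\le1$ they lie in $L_a$,
so the $Y^a_{\rho,k}$ are minimal. For $a=1$, completeness is
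Theorem~\ref{mixed} with $k_\rho=0$.

Let $a<1$. By Proposition~\ref{cop} the complement of $Y_a$ is $P_a$. If
$g\in C_c^\infty(a,A)$, then $\wh g(s)=O(1/|s|)$ on the critical line. By
Lemma~\ref{member} and Proposition~\ref{cop}, $\wh g=\theta_f$ for some
$f\in P_a$. Thus $P_a$ has infinite dimension.

Let $a>1$, and let $f\in L_a\subset L_1$ be perpendicular to all but finitely
many evaluators. By Corollary~\ref{rat}, $\theta_f$ is rational. By
\eqref{eq:theta} it decays exponentially on the real axis. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
The case $a>1$ follows from the last paragraph, since $K_a\subset L_a$.

Let $a\le1$. Take any subfamily of the evaluators, and let $V$ be its
perpendicular complement in $L_a$. Define
\[
 E:V\to\CC^2,\qquad E(f)=(\theta_f(0),\theta_f(1)).
\]
By \eqref{eq:K}, the subfamily is complete in $K_a$ exactly when $E$ is
injective. It is minimal in $K_a$ if $E$ is surjective, for we can then move
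each $v_{\rho,k}$ into $K_a$ by subtracting an element of $V$, and this
preserves biorthogonality.

For $a<1$ take the whole family, so that $V=P_a$. The map $E$ is not
injective, because $P_a$ has infinite dimension. It is surjective, because
$(\wh g(0),\wh g(1))$ takes every value as $g$ runs through $C_c^\infty(a,A)$.

For $a=1$ take the family with one of the stated pairs removed, and put
$\rho_1=\rho_2=\rho$ for a pair of the second kind. Then $f\in V$ if and only
if $(s-\rho_1)(s-\rho_2)\theta_f(s)$ is entire. By Corollary~\ref{rat} and
Lemma~\ref{member}, the $\theta_f$ with $f\in V$ are precisely the functions
\[
 \frac{\alpha s+\beta}{(s-\rho_1)(s-\rho_2)},\qquad\alpha,\beta\in\CC .
\]
So $E$ is bijective, and the shortened family is minimal and complete in
$K_1$. The full family is therefore not minimal.
\end{proof}

\section{A complement on the series of residues}

The proofs are now finished. In \cite{two}, Theorem~\ref{thmX} was deduced
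from an expansion which has its own interest \cite[Theorem 5.2]{two}. We show
that it follows quickly from what precedes. Here, and only here, we use an
increasing sequence $T_n>n$ such that $1/\zeta(s)$ is bounded by a fixed power
of $|s|$ on the segments $|\tau|=T_n$, $-1\le\sigma\le2$ \cite[\S9.7]{tit}.

\begin{proposition}
Let $F=\wh f\in\wh{L_1}$ decrease faster than every power of $|s|$ in the
strip $-1\le\sigma\le2$. Let $r_\rho$ be the principal part of $F/\zeta$ at
$\rho$. The series $\sum_\rho\zeta(s)r_\rho(s)$, grouped in the blocks
$T_n<|\Im\rho|<T_{n+1}$, converges absolutely to $F$, both in norm and at each
point $s\ne1$.
\end{proposition}

\begin{proof}
Let $s$ be a point of the critical line which is not a zero, and put
$D(s,w)=(\zeta(s)-\zeta(w))/(s-w)$. The residue of $\theta_f(w)D(s,w)$ at
$w=\rho$ is $\zeta(s)r_\rho(s)$. So the $n$-th block equals
\[
 \frac1{2\pi i}\int_{C_n}\theta_f(w)D(s,w)\,dw,
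\]
where $C_n$ bounds the two rectangles $-1\le\Re w\le2$,
$T_n\le|\Im w|\le T_{n+1}$. Let $n\ge5$ and $w\in C_n$. One of the circles of
centre $w$ and radius $1$ or $3$ stays at distance at least $1$ from $s$.
Since $\zeta$ has polynomial growth in vertical strips, the maximum principle
gives $|D(s,w)|\ll|w|^B(1+|\zeta(s)|)/|s|$ for some constant $B$. Hence
$\|D(\cdot,w)\|\ll|w|^B$.

On the lines $\Re w=-1$ and $\Re w=2$ the function $1/\zeta$ is bounded, so
$\theta_f$ decreases faster than every power on the union of the $C_n$. The
norms of the blocks are therefore summable. The sum lies in $\wh{L_1}$ and has
the same coefficients $y_{\rho,l}$ as $F$, so it equals $F$ by
Corollary~\ref{rat}. Finally, evaluation at a point $s\ne1$ is continuous on
$\wh{L_1}$ by Proposition~\ref{cont}.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{mixed} uses nothing about the spacing or the
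multiplicity of the zeros, or about their position in the critical strip.
Besides the functional equation and the finite order of $\xi$, it uses the
boundedness of $1/\zeta$ in a right half-plane and the mean value bound
\eqref{eq:mean}. The latter is just strong enough, because
$\int^\infty dw/(w\log w)$ diverges.

If all the zeros are simple, Theorem~\ref{mixed} says that the functions
$\zeta(s)/(s-\rho)$ are hereditarily complete in $\wh{L_1}$. At a multiple
zero we have allowed, as in \cite{sys}, only an initial segment
$1\le l\le k_\rho$ of the exponents. We make no claim about other choices.

\end{document}
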